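# Prime models and indiscernibles in stable continuous theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that prime models over arbitrary sets are unique in totally transcendental continuous theories, and in countable stable continuous theories that have prime models over all sets. We prove that every nonseparable model of an ω-stable continuous theory contains an uncountable set that is exactly indiscernible. Shelah characterized prime models as the atomic models without uncountable indiscernible sets. We show that in continuous logic this characterization holds over separable sets and fails over a set of size $\aleph_1$. We give a corrected characterization that holds over every set.

## 1. Introduction

The classical theory of prime models rests on the following results.

* **Morley [Mo].** A totally transcendental theory has a prime model over every set. Uncountable models of ω-stable theories contain uncountable indiscernible sets.
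* **Ressayre.** Constructible models are unique.
* **Shelah [S1].** In a totally transcendental theory, the prime model over $A$ is unique. It is characterized as the model that is atomic over $A$ and has no uncountable $A$-indiscernible set.
* **Shelah [S2].** Uniqueness also holds in countable stable theories with prime models over all sets. It can fail if stability or countability is dropped.

In continuous logic, density of atomic types in ω-stable theories, and hence existence of prime models, goes back to the work on Morley's categoricity theorem [B1, SU]. For countable theories, prime models over countable sets are unique [BBHU, §12]. The best uniqueness result I know over arbitrary sets is Hanson's continuous version of Ressayre's theorem [H1]. It compares two *constructible* models and leaves open whether prime models are unique.

To my knowledge, the following four theorems are new. Throughout, $T$ is a complete continuous theory, "ω-stable" includes countability of the language, and $A\subseteq M\models T$.

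**Theorem A.** Suppose that $T$ is totally transcendental, in any language, or that $T$ is countable and stable and has a prime model over every countable set. Then over every set $A$ there is a prime model, unique up to isomorphism over $A$.

Let $\kappa$ be regular and uncountable. Call a set $X$ **$\kappa$-tight over $A$** if every type over $AX$ in finitely many variables is implied by its restriction to $AB$, for some $B\subseteq X$ with $|B|<\kappa$.

**Theorem B.** Let $T$ be ω-stable. Then $M$ contains an $A$-indiscernible set of size $\kappa$ if and only if $M$ is not $\kappa$-tight over $A$. In particular, such a set exists whenever $\operatorname{dens}(A)<\kappa\le\operatorname{dens}(M)$.

Morley extracts indiscernibles from an arbitrary uncountable set. This is impossible here: consider uncountably many orthogonal vectors with distinct norms. We instead construct the indiscernibles as limits inside $M$.

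In continuous logic, atomicity of $\operatorname{tp}(ab/A)$ does not imply atomicity of $\operatorname{tp}(a/Ab)$. Call $M$ **persistently atomic over $A$** if it is atomic over $A$ and is a union of countable sets $B_i$ with the following property. Whenever $M$ is atomic over $A\cup\bigcup_{i\in X}B_i$, it remains atomic when one more $B_j$ is added. In classical logic every atomic model is persistently atomic, as witnessed by singletons.

**Theorem C.** Let $T$ be ω-stable. Then $M$ is prime over $A$ if and only if it is persistently atomic over $A$ and has no uncountable $A$-indiscernible set. If $A$ is separable, "persistently" can be omitted.

**Theorem D.** There are an ω-stable theory, a set $A$ of size $\aleph_1$, and a model that is atomic over $A$, has no uncountable $A$-indiscernible set, and is not prime over $A$.

Theorem A adapts the arguments of Ressayre, Hanson and Shelah (see [TZ]) to constructions with countable steps. The main new tool is a substitute for strongly regular types, developed in §4. It uses Shelah's notions of orthogonality and domination [S3]. Its form, and the passage from approximate to exact realization, are modelled on Ornstein's finitely determined processes [O]. Theorem D builds on the behaviour of $L^p$ lattices with a named element, observed in [BU1].

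## 2. Conventions and standard facts

We work in a monster model $\mathfrak C$. Models are complete. Finite tuples carry the maximum metric, and sequences carry the metric $\sup_n 2^{-n}d(x_n,y_n)$.

Type spaces carry the logic topology, to which "open" and "neighbourhood" refer, and the usual complete metric $d$. Closed balls are topologically closed, and restriction to fewer variables is an open map. The distance between global types is the supremum of the distances between their restrictions.

$T$ is **totally transcendental** if every nonempty subset of every $S_n(B)$ has nonempty relatively open subsets of arbitrarily small diameter. For a countable language this is equivalent to ω-stability. In that case, types over $B$ in countably many variables have density at most $|B|+\aleph_0$ [B1, B3].

Repeatedly deleting the relatively open subsets of diameter $<\varepsilon$ from $S_n(\mathfrak C)$ defines an automorphism-invariant ordinal **$\varepsilon$-rank**. A global type $r$ has a neighbourhood in which every type of at least its $\varepsilon$-rank is within $\varepsilon$ of $r$.

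### Forking

We use the standard calculus of nonforking independence $\downarrow$ in stable theories [BBHU, BU2]. Types over models are stationary and definable, and their nonforking extensions are heirs and coheirs. The global types that do not fork over $C$ form a closed set. Those extending a given type over $C$ are conjugate over $C$.

For a model $D$, write $[a/D]$ for the global nonforking extension of $\operatorname{tp}(a/D)$, and say that it is **based on** $D$. It is the average type of each of its infinite Morley sequences over $D$. We identify types over $D$ with these extensions; this preserves distances.

We use two forms of local character [BU2, B1, B2].

**(L1)** Suppose $T$ is countable and stable, or totally transcendental. For countable $a$ and any $B$, there is a countable $B_0\subseteq B$ with $a\downarrow_{B_0}B$.

**(L2)** Suppose $T$ is totally transcendental. For finite $a$, any $B$ and $\varepsilon>0$, there are a finite $B_0\subseteq B$ and $a'$ with $d(a,a')<\varepsilon$ and $a'\downarrow_{B_0}B$.

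By truncation, (L2) also holds for sequences. We also use the following observation.

**(P)** Let $p_1,\dots,p_k$ be based on a model contained in $B$. If each $a_l$ is within $\varepsilon$ of a realization $a_l'$ of $p_l|Ba_{<l}$, then $\bar a$ is within $\varepsilon$ of a realization of $(p_1\otimes\dots\otimes p_k)|B$.

To see this, inductively move $a'_{<l}$ over $Ba_{<l}$ to be independent from $a'_l$.

Say that $B$ **controls** $X$ over $D$ if $m\downarrow_D B$ implies $m\downarrow_D X$ for every tuple $m$.

### Atomic types

A type is **atomic** if it has neighbourhoods of arbitrarily small diameter. Equivalently, the distance to its set of realizations is a definable predicate. A set is atomic over $A$ if all its finite tuples have atomic types over $A$. The next two facts are standard [BBHU, §12; H2, §2].

**(A1)** Atomic types form a metrically closed set. Atomicity passes to subtuples. If $B$ is atomic over $A$ and $C$ is atomic over $AB$, then $BC$ is atomic over $A$.

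**(A2)** Suppose $\operatorname{tp}(ac/A)$ is atomic, $Ab\subseteq M$ and $b\equiv_Aa$. Then $M$ contains tuples $b'c'\equiv_Aac$ with $b'$ arbitrarily close to $b$. Iterating with summable errors, every countable set atomic over $A$ embeds over $A$ into $M$.

For stable $T$ we need two more facts.

**(A3)** If $K$ is a model and $X$ is atomic over $KB$, then $B$ controls $BX$ over $K$.

Indeed, fix a finite $c\subseteq X$ and a formula $\varphi(x,z)$ over $KB$. The condition that $\varphi(x,m)$ is constant on the realizations of $\operatorname{tp}(c/KB)$ is closed in $\operatorname{tp}(m/KB)$. It holds for $m$ in $K$, and hence whenever $m\downarrow_KB$. Thus $\operatorname{tp}(c/KB)$ has a unique extension to $KBm$, so $c\downarrow_{KB}m$.

**(A4)** If $C\subseteq B$, $a\downarrow_CB$ and $\operatorname{tp}(a/B)$ is atomic, then $\operatorname{tp}(a/C)$ is atomic.

Indeed, restriction from the compact space of global types not forking over $C$ onto $S_n(C)$ is the quotient by a group action. It is therefore open, and it does not increase distances.

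## 3. Uniqueness

A **block construction** over $A$ is a sequence $(B_i)_{i<\lambda}$ of countable sets with each $B_i$ atomic over $AB_{<i}$. A model is **block-constructible** over $A$ if it is the union of such a sequence. It suffices that $A\cup\bigcup B_i$ be dense in the model, since the remaining points can be appended. By (A1) and (A2), such a model is atomic and prime over $A$.

For each $i$, choose a countable $S_i\subseteq i$ such that the distance predicates for the tuples of $B_i$ are over $AB_{S_i}$. Here $B_X=\bigcup_{i\in X}B_i$. Call $X\subseteq\lambda$ **closed** if $S_i\subseteq X$ for all $i\in X$. Unions of closed sets are closed, and every countable set lies in a countable closed set.

**Lemma 3.1** (cf. [H1, §1]). If $X$ is closed, then $\bigcup_iB_i$ is atomic over $AB_X$.

*Proof.* Fix $i\notin X$, and put $P_j=AB_{<i}B_{X\cap j}$. For $j\in X$ with $j>i$, closedness gives $\operatorname{tp}(B_j/P_j)\vdash\operatorname{tp}(B_j/P_jB_i)$. Equivalently, $\operatorname{tp}(B_i/P_j)\vdash\operatorname{tp}(B_i/P_jB_j)$.

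By induction on $j$, the types $\operatorname{tp}(B_i/AB_{<i})$ and $\operatorname{tp}(B_i/AB_{<i}B_X)$ have the same realizations. So $(B_i)_{i\notin X}$ is a block construction over $AB_X$. ∎

**Proposition 3.2.** In any theory, two block-constructible models over $A$ are isomorphic over $A$.

*Proof.* Let $M=\bigcup B_i$ and $N=\bigcup C_j$. We build an increasing chain of elementary bijections $\overline{AB_X}\to\overline{AC_Y}$ with $X$ and $Y$ closed. At limits, take unions and extend by continuity.

At a successor step we may assume that the current map is the identity on a set $A'$. By Lemma 3.1, both models are atomic over $A'$. Using (A2) and closing off ω times, choose countable closed sets $X',Y'$, containing prescribed indices, such that $P=B_{X'}$ and $Q=C_{Y'}$ satisfy the following statement and its symmetric version:

> If $a,c$ are finite tuples in $P$ and $b\equiv_{A'}a$ is in $Q$, then $Q$ contains tuples $b'c'\equiv_{A'}ac$ with $b'$ arbitrarily close to $b$.

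List $P$ and $Q$ with every element repeated infinitely often. Alternating sides, build $n$-tuples $a^n\equiv_{A'}b^n$ in $P$ and $Q$. At step $n$, append the next listed element on one side, and move the old coordinates on the other side by less than $2^{-n}$.

The coordinatewise limits have the same type over $A'$ and are dense in $\overline P$ and $\overline Q$. This extends the map to $X\cup X'$ and $Y\cup Y'$. ∎

**Proposition 3.3.** Let $T$ be countable and stable, or totally transcendental. If $M$ is block-constructible over $A$ and $A\subseteq N\preceq M$, then so is $N$.

*Proof.* Call a closed set $X$ *good* if $B_X\downarrow_{A(N\cap B_X)}N$. The empty set is good, and so are unions of chains of good sets.

Given a good $X$ and an index $i$, use (L1) and close off ω times. This gives a closed $X'\supseteq X\cup\{i\}$ such that $X'\setminus X$ is countable and
$$B_{X'}\downarrow_{AB_X(N\cap B_{X'})}N .$$
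By transitivity, $X'$ is good. So $\lambda$ is the union of a continuous chain of good sets $X_\alpha$ with countable increments.

By Lemma 3.1 and (A4), $N$ is atomic over each $A(N\cap B_{X_\alpha})$. The increments of the sets $N\cap B_{X_\alpha}$ therefore form a block construction of $N$. ∎

*Proof of Theorem A.* First we check that every nonempty open subset of $S_1(B)$ has nonempty open subsets of arbitrarily small diameter. In the totally transcendental case this is immediate.

In the other case it holds for countable $B$, because prime models over countable sets are atomic. A failure over an arbitrary $B$ would reflect to a countable subset. To see this, repeatedly add finitely many parameters witnessing that each basic open subset of the offending set has diameter $>\varepsilon$.

By taking nested open sets, we see that atomic types are topologically dense in every $S_1(B)$. Repeatedly realizing atomic types and applying the Tarski–Vaught test produces a block-constructible model $M$ over $A$. Every prime model over $A$ embeds into $M$. It is isomorphic to $M$ by Propositions 3.3 and 3.2. ∎

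## 4. Finitely determined types

In §§4–6, $T$ is ω-stable.

For finite $a$ and $q=[a/D]$, put $\rho(q)=\operatorname{dist}(a,D)$. By the heir property, this does not depend on $D$. Moreover, $y\downarrow_Da$ implies $d(a,y)\ge\rho(q)$.

Global types $u,v$ are **orthogonal**, written $u\perp v$, if their realizations are independent over every model on which both are based. They are then independent over any set containing a base model for each. Orthogonality passes to Morley powers, and $\{u:u\perp v\}$ is metrically closed.

**Lemma 4.1.** Let $D\subseteq B$, with $D$ a model, and let $q=[a/D]$. Suppose $a\downarrow_D\bar c$ for every finite Morley sequence $\bar c$ of $q$ over $B$. Then $B$ controls $a$ over $D$. In particular, this holds if $B$ is a model and $[a/B]\perp q$.

*Proof.* Suppose $y\downarrow_DB$ but $y\not\downarrow_Da$. Choose a model $E\supseteq Dy$ with $E\downarrow_{Dy}aB$. Let $a_1,a_2,\dots$ be a Morley sequence of $[a/E]$ over $EaB$.

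The indiscernible set $a,a_1,a_2,\dots$ has average $[a/E]\ne q$, so it is not independent over $D$. Take the least $k$ for which $a,a_1,\dots,a_k$ is dependent. Then $\bar c=a_1\dots a_k$ is independent over $D$, and $a\not\downarrow_D\bar c$. Also $\bar c\downarrow_{Dy}B$, so $\bar c\downarrow_DB$. This contradicts the hypothesis. ∎

For the rest of this section, fix a model $F$, a sequence $e$ dense in some separable model, and a global type $r$ based on $\overline e$. For $e'\equiv_Fe$, let $r_{e'}$ be the corresponding conjugate of $r$.

Fix a regular $\mu>|F|+2^{\aleph_0}$. A **saturated** model will mean a $\mu$-saturated model containing $F$. **Small** will mean of density less than $\mu$.

**Lemma 4.2.** Let $D$ be saturated.

(a) For every set $X$ there is a saturated model $D\langle X\rangle\supseteq DX$ that is controlled by $X$ over $D$.

(b) Let $u\not\perp v$ be types in countably many variables, with $u$ based on $D$. Then some $F$-conjugate $v'$ of $v$ is based on $D$, and $u|D$ and $v'|D$ have dependent realizations. If $v$ is based on $D$, we can take $v'=v$.

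*Proof.* (a) Let $B\supseteq D$. Any 1-type over a small subset of $B$ has an extension $\operatorname{tp}(c/B)$ implied by its restriction to a small $C\subseteq B$. To find one, take nested relatively open sets of extensions with diameters tending to $0$.

We claim that $B$ controls $Bc$ over $D$. Let $m\downarrow_DB$ and $b\subseteq B$, with $m$ and $b$ finite. Choose a small $D_0\preceq D$ with $m\downarrow_{D_0}D$ and $Cbc\downarrow_{D_0}D$. Choose $m'\equiv_{D_0}m$ in $D$.

By stationarity, $m'\equiv_{D_0Cb}m$. Take $c'$ with $m'c'\equiv_{D_0Cb}mc$. Then $c'\equiv_Bc$, so $mc\equiv_{D_0Cb}m'c$. Hence $m\downarrow_{D_0}bc$, and $m$ realizes $[m/D]|bc$. This proves the claim. Iterating the step yields a saturated model.

(b) Take a small $D_0\preceq D$ containing $F$ and a base for $u$, and a base for $v$ if possible. Dependence is witnessed over some small model extending $D_0$. Copy that model into $D$ over $D_0$, and take the nonforking extension of the dependent pair. ∎

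Define two classes of global types in finitely many variables:

* $u\in\mathcal N$ if $u\perp r_{e'}$ whenever $e'\equiv_Fe$ and $e'\downarrow_FD$, where $D\supseteq F$ is a model on which $u$ is based. The choice of $D$ does not matter.
* $q\in\mathcal L$ if $q\perp u$ for every $u\in\mathcal N$.

Both classes are $F$-invariant and metrically closed. We write $[J/D]\in\mathcal N$, or $[J/D]\in\mathcal L$, when this holds for every finite tuple of $J$.

**Lemma 4.3.** Let $D$ be saturated, $b$ countable, and $\mathcal C\in\{\mathcal N,\mathcal L\}$. There is a saturated $J\supseteq D$ such that $[J/D]\in\mathcal C$ and $[b/J]$ is orthogonal to every member of $\mathcal C$.

*Proof.* Put $J_0=D$. As long as possible, choose $c_i$ with $[c_i/J_i]\in\mathcal C$ and $c_i\not\downarrow_{J_i}b$, and put $J_{i+1}=J_i\langle c_i\rangle$. At limits, put $J_i=D\langle\bigcup_{j<i}J_j\rangle$. By (L1), this stops at a countable stage, with a model $J$. Lemma 4.2(b) gives the assertion about $[b/J]$.

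If $\mathcal C=\mathcal L$, let $v\in\mathcal N$. If $\mathcal C=\mathcal N$, let $v=r_{e'}$ with $e'\downarrow_FD$. We must show $[J/D]\perp v$.

Let $m\models v|D'$, where $D'\supseteq D$ is a base model for $v$, containing $e'$ in the second case. After conjugating over $D$, it suffices to assume $D'\downarrow_DJ$ and prove $mD'\downarrow_DJ$. Under this assumption, $v$ is orthogonal to each $[c_i/J_i]$.

Suppose inductively that $mD'\downarrow_DJ_i$. Orthogonality gives $m\downarrow_{D'J_i}c_i$, hence $mD'\downarrow_{J_i}c_i$. By control, $mD'\downarrow_DJ_{i+1}$. Limit stages also follow from control. ∎

Let $w=[\bar be/F]$, where $\bar b$ is a Morley sequence of $r$ over $Fe$ of length ω.

**Lemma 4.4.** Let $D$ be saturated, $q=[a/D]\in\mathcal L$, and let $b_0$ be any tuple. Let $(t_i)_{i<\omega_1}$ be one of the following:

1. $t_i=q$ for all $i$;
2. $t_i=r_{e^i}$, where $(e^i)$ is a Morley sequence of $[e/F]$ over $F$ contained in $D$;
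3. $t_i=w$ for all $i$.

Then for some countable $j$ there is $\bar c\models(\bigotimes_{i<j}t_i)|Db_0$ such that $b_0\bar c$ controls $a$ over $D$.

*Proof.* We first show that a type $u$ in finitely many variables, orthogonal to all but countably many $t_i$, is orthogonal to $q$. In case 1 this is trivial. In case 2, all but countably many $e^i$ are independent over $F$ from a separable base of $u$, so $u\in\mathcal N$.

In case 3, let $u$ be based on $E\supseteq F$, and let $e'\equiv_F e$ with $e'\downarrow_FE$. Let $c\models u|E'$ and $b\models r_{e'}|E'$ for a model $E'\supseteq Ee'$. Take a Morley sequence $(c_nb_n)_{n<\omega}$ of $[cb/E']$ over $E'$.

Then $\bar be'\models w|E$, so $\bar c\downarrow_E\bar be'$. Thus $(c_nb_n)$ is a Morley sequence of $u\otimes r_{e'}$ over $Ee'$. Comparing averages gives $[cb/E']=u\otimes r_{e'}$. Hence again $u\in\mathcal N$.

Now put $J_0=D\langle b_0\rangle$. Choose $c_i\models t_i|J_i$, forking with $a$ over $J_i$ if possible, and put $J_{i+1}=D\langle J_ic_i\rangle$. Treat limits as in Lemma 4.3. Since $c_i\downarrow_DJ_i$, induction shows that $b_0c_{<i}$ controls $J_i$ over $D$.

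By (L1), $[a/J_i]$ is constant from some countable $j$ on. By Lemma 4.2(b), it is orthogonal to all later $t_i$, and hence to $q$. By Lemma 4.1, $J_j$ controls $a$ over $D$, and therefore so does $b_0c_{<j}$. ∎

Define $\sigma(u)=d(u,\mathcal N)$. This function is 1-Lipschitz. Realized types lie in $\mathcal N$, so $\sigma\le\rho$.

**Lemma 4.5.** Every type $u\in S_n(K)$ over a model $K\supseteq F$ has a global extension $q\in\mathcal L$, possibly forking, with $\rho(q)\ge\sigma(u)$.

*Proof.* Take a saturated $D\supseteq K$ and $a\models u|D$. Lemma 4.3 gives $J$ with $[J/D]\in\mathcal N$ and $q=[a/J]\in\mathcal L$. For $y$ in $J$ we have $d(a,y)\ge d(u,[y/D])\ge\sigma(u)$. ∎

The next lemma is the key step. It turns a lower bound on $\sigma$ into an open condition.

**Lemma 4.6.** Let $F\subseteq K\subseteq D$ be models, and let $b$ be countable with $b\downarrow_KD$. Suppose that $q=[a/D]\in\mathcal L$, that $b$ controls $a$ over $D$, and that $\eta<\rho(q)$. Then $\operatorname{tp}(aD/Kb)$ has a neighbourhood $V$ such that
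$$\operatorname{tp}(a'D'/Kb)\in V\ \text{ and }\ D'\subseteq K\quad\Longrightarrow\quad\sigma([a'/K])>\eta .$$

*Proof.* Otherwise there is a net with $\operatorname{tp}(a_iD_i/Kb)\to\operatorname{tp}(aD/Kb)$, $D_i\subseteq K$ and $\sigma([a_i/K])\le\eta$. Fix $\eta<\eta'<\rho(q)$.

Choose a saturated $C\supseteq K$ with $C\downarrow_Kb$. By Lemma 4.3, choose $J\supseteq C$ with $[J/C]\in\mathcal L$ and $[b/J]\perp\mathcal L$. We may assume $a_i\downarrow_{Kb}J$, so that $a_ib\downarrow_KC$.

Choose $u_i\in\mathcal N$ within $\eta'$ of $[a_i/K]$. After conjugating $u_i$ over $C$, it is based on a model $E_i\supseteq C$ with $E_i\downarrow_CJa_i$. There is then $y_i\models u_i|E_i$ with $d(a_i,y_i)\le\eta'$. Orthogonality gives $y_i\downarrow_{E_i}J$, so $y_i\downarrow_CJ$.

Let $a^*D^*y$ realize a cluster point of the types $\operatorname{tp}(a_iD_iy_i/Jb)$. Closed conditions pass to the limit, so $a^*D^*\equiv_{Kb}aD$ and $d(a^*,y)\le\eta'$, and
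$$yD^*\downarrow_CJ,\qquad D^*\downarrow_KJb,\qquad a^*D^*b\downarrow_KC .$$
Choose a model $G\supseteq CD^*$ with $G\downarrow_{CD^*}Jba^*y$. Then
$$y\downarrow_GJ,\qquad b\downarrow_JG,\qquad a^*b\downarrow_{D^*}G. \tag{1}$$

The type $q^*=[a^*/G]=[a^*/D^*]$ is conjugate to $q$ over $K$, so it lies in $\mathcal L$. Let $\bar c$ be a finite Morley sequence of $q^*$ over $GJ$. Since $[b/J]\perp q^*$, (1) gives $\bar c\downarrow_{GJ}b$. Hence $\bar c\downarrow_Gb$, and so $\bar cG\downarrow_{D^*}b$. As $b$ controls $a^*$ over $D^*$, it follows that $\bar c\downarrow_Ga^*$.

By Lemma 4.1, $GJ$ controls $a^*$ over $G$. So $y\downarrow_Ga^*$, and $d(a^*,y)\ge\rho(q)>\eta'$. This is a contradiction. ∎

In this situation, $\operatorname{tp}(D/Kb)$ is finitely satisfiable in $K$. Since projections are open, we obtain:

**(∗)** Every neighbourhood of $\operatorname{tp}(aD/Kb)$ contains some $\operatorname{tp}(a'D'/Kb)$ with $D'\subseteq K$.

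**Proposition 4.7.** Suppose some $s\in S_n(F)$ is not in $\mathcal N$. Then there is $p\in S_n(F)\cap\mathcal L$ with $\rho(p)>0$ that is **finitely determined** in the following sense.

For every $\delta>0$ there are an open $U\ni p$ in $S_n(F)$ and $\eta<\rho(p)$ such that, for every model $K\supseteq F$ and $u\in S_n(K)$,
$$u|F\in U\ \text{ and }\ \sigma(u)>\eta\quad\Longrightarrow\quad d(u,p|K)\le\delta .$$

*Proof.* Start with $U_0=S_n(F)$ and $0<\eta_0<\sigma(s)$. Suppose $Z_k=U_k\cap\{\sigma>\eta_k\}$ is nonempty. Choose $u_k$ in a relatively open subset of $Z_k$ of diameter $<2^{-k}$. Choose an open $U_{k+1}\ni u_k$, with closure inside $U_k$, such that $U_{k+1}\cap Z_k$ lies in that subset. Choose $\eta_k<\eta_{k+1}<\sigma(u_k)$.

The $u_k$ converge metrically to a type $p$ lying in every $Z_k$. Thus $0<\eta_k<\sigma(p)\le\rho(p)$. Put $\delta_k=\operatorname{diam}Z_k$, so that $\delta_k\to0$.

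*Claim. If $q\in\mathcal L$, $q|F\in U_k$ and $\rho(q)>\eta_k$, then $d(q,p)\le\delta_k$.*

Write $q=[a/D]$ with $D$ saturated. By case 3 of Lemma 4.4, some countable $b$ with $b\downarrow_FD$ controls $a$ over $D$.

Since $p$ is definable over $F$, the condition "$a'$ is at distance at most $\delta_k$ from a realization of $p|FD'$" is closed in $\operatorname{tp}(a'D'/F)$. Suppose it fails for $aD$. Then Lemma 4.6 and (∗), with $K=F$, give $a'$ with $\operatorname{tp}(a'/F)\in Z_k$ and $d(\operatorname{tp}(a'/F),p)>\delta_k$. This is impossible, and the claim follows.

Now suppose $u|F\in U_k$ and $\sigma(u)>\eta_k$. The claim applies to the extension $q$ given by Lemma 4.5, so $d(u,p|K)\le\delta_k$. Taking $u=p$ and letting $k\to\infty$ gives $p=q\in\mathcal L$. ∎

**Lemma 4.8.** Let $p$ be as in Proposition 4.7, and let $F\subseteq K\subseteq D$ be models. Suppose $b$ is countable, $b\downarrow_KD$, and $b$ controls a realization $a$ of $p|D$ over $D$. Let $W$ be a neighbourhood of $\operatorname{tp}(a/Kb)$, and let $\delta>0$. Then there is a formula $\chi(x,y)$ over $K$ such that:

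1. $\inf_x\chi(x,b)=0$, and $\chi(x,b)<1$ implies $W$;
2. if $K'\supseteq K$ is a model, $b'\models[b/K]|K'$ and $\chi(a',b')<1$, then $d(\operatorname{tp}(a'/K'),p|K')<\delta$.

*Proof.* Lemma 4.6, (∗) and Proposition 4.7 give a nonempty open $O\subseteq W$ whose members restrict over $K$ to within $\delta/3$ of $p|K$. Shrink $O$ so that it has diameter $<\delta/3$ and has the form $\chi(x,b)<1$, with $\inf_x\chi(x,b)=0$. The set $O$ contains an atomic type.

For (2), we may conjugate over $K$ and assume $b'=b$. Then $a'$ is within $\delta/3$ of a realization $a''$ of this atomic type. By (A3), $a''\downarrow_KK'$. Hence $\operatorname{tp}(a''/K')$ is within $\delta/3$ of $p|K'$. ∎

## 5. Proof of Theorem B

In this section, "tight" means $\kappa$-tight.

**Lemma 5.1.**

(a) If $X$ is tight over $A$ and $Y$ is tight over $AX$, then $XY$ is tight over $A$.

(b) The closure of the union of a chain of fewer than $\kappa$ tight sets is tight.

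(c) A block-constructible model over $A$ is tight over $A$.

*Proof.* (a) The type $\operatorname{tp}(c/AXY)$ is implied by its restriction to some $AXB$ with $|B|<\kappa$. Apply tightness of $X$ to the types $\operatorname{tp}(cb/AX)$ for finite $b\subseteq B$.

Part (b) follows from regularity of $\kappa$.

(c) Let $t$ be a type over the model $K$. By closing off, choose a separable base $F\preceq K$ for $t$ with $F=\overline{B_X}$ for a countable closed $X$. By Lemma 3.1, $K$ is atomic over $AF$. By (A3), $t|AF\vdash t$. ∎

Suppose first that $I\subseteq M$ is $A$-indiscernible of size $\kappa$, and let $s$ be its average type over $M$. Given $B\subseteq M$ with $|B|<\kappa$, choose an infinite $I_0\subseteq I$ of size $<\kappa$ with $B\downarrow_{AI_0}I$. Every element of $I\setminus I_0$ realizes $s|AB$, but does not realize $s$. So $M$ is not tight.

Conversely, suppose $s\in S_n(M)$ witnesses that $M$ is not tight over $A$.

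### Step 1: a chain

Using Lemma 5.1, build a continuous chain $(K_\alpha)_{\alpha<\kappa}$ of elementary submodels of $M$, each containing $A$ and tight over $A$, with $s$ based on $K_0$. The successor step is as follows. By tightness, $s|K_\alpha\nvdash s$. So there is a finite $b_\alpha$ in $M$ with
$$r_\alpha:=[b_\alpha/K_\alpha]\not\perp s .$$
Let $K_{\alpha+1}\preceq M$ be block-constructible over $K_\alpha b_\alpha$. Put $N=\bigcup_\alpha K_\alpha$.

Let $e_\alpha$ be a dense sequence in a separable elementary submodel of $K_\alpha$ on which $r_\alpha$ is based. Choose a continuous chain $F_\alpha\preceq K_\alpha$ of models of density $<\kappa$, with $s$ based on $F_0$ and $e_\alpha\subseteq F_{\alpha+1}$.

### Step 2: a recurring configuration

*Claim.* There is $\zeta<\kappa$ such that, with $F=F_\zeta$, $e=e_\zeta$ and $r=r_\zeta$, the following holds. For every $\varepsilon>0$ there are $\beta<\kappa$ and unboundedly many $\alpha$ satisfying:

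(i) $e_\alpha$ is within $\varepsilon$ of a sequence in $K_\beta$, and $r_\alpha$ is within $\varepsilon$ of a type based on $K_\beta$;

(ii) some $e'\models[e/F]|F_\alpha$ has $d(e',e_\alpha)<\varepsilon$ and $d(r_{e'},r_\alpha)<\varepsilon$.

*Proof.* Fix a rational $\varepsilon>0$ and a limit ordinal $\alpha$. Choose a formula $\varphi$, from a fixed countable dense set, and a finite tuple $h_\alpha$ in $\mathfrak C$ such that:

* $r_\alpha\models\varphi(x,h_\alpha)<1/3$;
* every global type that satisfies $\varphi(x,h_\alpha)<2/3$ and has at least the $\varepsilon$-rank of $r_\alpha$ is within $\varepsilon$ of $r_\alpha$.

Let $\varepsilon'\le\varepsilon$, depending only on $\varphi$ and $\varepsilon$, be such that moving the parameters by less than $\varepsilon'$ changes $\varphi$ by less than $1/3$.

By (L2), there is $\beta<\alpha$ for which (i) holds and $[e_\alpha h_\alpha/F_\alpha]$ is within $\varepsilon'/2$ of a type $z$ over $F_\beta$. We take $z$ from a fixed dense set of size $<\kappa$. Give $\alpha$ the label $(\varphi,\beta,z)$.

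For each $\beta$ there are fewer than $\kappa$ labels. By Fodor's lemma, the ordinals whose label occurs only nonstationarily often form a nonstationary set. So we can choose $\zeta$ whose label occurs stationarily often for every rational $\varepsilon$.

Let $\alpha>\zeta$ have the same $\varepsilon$-label as $\zeta$. There is $e'h'\models[eh_\zeta/F]|F_\alpha$ within $\varepsilon'$ of $e_\alpha h_\alpha$. Both $r_{e'}$ and $r_\alpha$ satisfy $\varphi(x,h')<2/3$ and $\varphi(x,h_\alpha)<2/3$. Use the neighbourhood belonging to whichever has the smaller rank. This gives $d(r_{e'},r_\alpha)<\varepsilon$. ∎

Apply §4 to these $F,e,r$. Since $s$ is based on $F$ and $s\not\perp r$, we have $s\notin\mathcal N$. Let $p$ be given by Proposition 4.7.

### Step 3: approximate realization

*Claim.* For all $\alpha_0<\kappa$ and $\delta>0$, some tuple of $N$ has type over $K_{\alpha_0}$ within $\delta$ of $p|K_{\alpha_0}$.

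*Proof.* We first find a formula that works in an ideal configuration. Let $(e^i)_{i<\omega_1}$ be a Morley sequence of $[e/F]$ over $F$. Let $K^\circ$ be block-constructible over $F\cup\bigcup_ie^i$, and let $D\supseteq K^\circ$ be saturated.

By case 2 of Lemma 4.4, a realization of $p|D$ is controlled by independent realizations of countably many of the types $r_{e^i}|D$. Apply Lemma 4.8 over $K^\circ$. It gives a formula $\chi(x,\bar y,g)$, where $g$ is a finite tuple in $K^\circ$ and $\bar y$ corresponds to finitely many of the $r_{e^i}$.

Choose $\gamma>0$ such that moving $\bar y$ and $g$ by at most $\gamma$ changes $\chi$ by less than $1/3$. The tuple $g$ is atomic over $F\cup\bigcup_i e^i$. So there is a formula $\psi(z,\bar e)$ over $F$, with $\psi(g,\bar e)=0$, such that $\psi(z,\bar e)<1$ places $z$ within $\gamma$ of a realization of its type. After adding dummy variables and renumbering, both formulas use $\bar e=e^1\dots e^k$.

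We now copy this configuration approximately into $N$. Take $\varepsilon<\gamma/3$ so small that moving $\bar e$ by $2\varepsilon$ changes $\psi$ by less than $1/3$. Let $\beta$ and $\alpha_1<\dots<\alpha_k$ be given by Step 2, with $\alpha_1>\alpha_0,\beta,\zeta$. Put $K=K_{\alpha_1}$ and $\bar b=b_{\alpha_1}\dots b_{\alpha_k}$.

Choose $e'^l$ by (ii) for each $\alpha_l$. As in (P), move the earlier sequences over $F_{\alpha_l}$ to make them independent from $e'^l$. This fixes the earlier $e_{\alpha_j}$ and $r_{\alpha_j}$, so it preserves (ii). We obtain $\bar e'\equiv_F\bar e$.

By (i), $\bar e'$ is within $2\varepsilon$ of a tuple in $K$. Hence there is $g^\circ$ in $K$ with $\psi(g^\circ,\bar e')<1$. Choose $g'$ within $\gamma$ of $g^\circ$ such that $\bar e'g'\equiv_F\bar eg$.

Let $K'$ be a model containing $K$ and a corresponding $F$-conjugate of $K^\circ$. Let $\bar c\models(\bigotimes_l r_{e'^l})|K'$. By Lemma 4.8, $\inf_x\chi(x,\bar c,g')=0$. Moreover, every solution of $\chi(x,\bar c,g')<1$ has type over $K$ within $\delta$ of $p|K$.

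By (i), choose types $r^\circ_l$ based on $K_\beta$ and within $\varepsilon$ of $r_{\alpha_l}$. By (P), the types $\operatorname{tp}(\bar b/K)$ and $\operatorname{tp}(\bar c/K)$ are within $\varepsilon$ and $2\varepsilon$, respectively, of $(\bigotimes_lr_l^\circ)|K$. So some $K$-conjugate of $\bar b$ is within $\gamma$ of $\bar c$.

It follows that $\chi(x,\bar b,g^\circ)<1/2$ is consistent, and that all its solutions have type over $K$ within $\delta$ of $p|K$. Its parameters lie in $N$, so it has a solution in $N$. ∎

### Step 4: exact realization

Let $K=K_\alpha$ with $\alpha\ge\zeta$.

*Claim.* Suppose $a_0$ is in $N$ and $d(\operatorname{tp}(a_0/K),p|K)<\varepsilon$. For every $\delta>0$ there is $a_1$ in $N$ with $d(a_0,a_1)<\varepsilon$ and $d(\operatorname{tp}(a_1/K),p|K)<\delta$.

*Proof.* Choose $a\models p|K$ with $d(a,a_0)<\varepsilon$. Choose a saturated $D\supseteq K$ with $D\downarrow_Kaa_0$. By case 1 of Lemma 4.4, there is a countable Morley sequence $\bar c$ of $p$ over $Da_0$ such that $a_0\bar c$ controls $a$ over $D$. Note that $a_0\bar c\downarrow_KD$.

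Apply Lemma 4.8 with the neighbourhood $d(x,a_0)<\varepsilon$. This gives a formula $\chi(x,a_0,c_1,\dots,c_k)$ over $K$.

By Step 3 and (P), $N$ contains tuples $\bar c^\circ$ arbitrarily close to realizations $\bar c'$ of $p^{\otimes k}|Ka_0$. For a close enough choice, there is $a_1$ in $N$ with $\chi(a_1,a_0,\bar c^\circ)<1/2$, and then $\chi(a_1,a_0,\bar c')<1$. Since $a_0\bar c'\equiv_Ka_0c_1\dots c_k$, this $a_1$ has both required properties. ∎

Start with Step 3 and iterate the claim with summable errors. The limit realizes $p|K_\alpha$ in $N$, which is complete because $\kappa$ has uncountable cofinality.

This works for every $\alpha\ge\zeta$, so $N$ contains a Morley sequence of $p$ over $K_\zeta$ of length $\kappa$. It is nonconstant because $\rho(p)>0$. One of its coordinates gives an $A$-indiscernible set of size $\kappa$. This proves the equivalence in Theorem B.

### The density statement

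Suppose $M$ is tight over $A$. Call $N\preceq M$ **reflecting** if $A$ controls $M$ over $N$. Equivalently, every $s\in S_n(M)$ based on $N$ is implied by $s|AN$.

For fixed $N$, the types $s$ implied by $s|AN$ form a metrically closed set. By (L2), the closure of the union of a chain of reflecting models is therefore reflecting.

We can also construct reflecting models. At each of ω stages, add the sets witnessing tightness for a dense set of types based on the current model. In this way, every subset of density $<\kappa$ is contained in a reflecting model of density $<\kappa$. When $\kappa=\aleph_1$, every $X\subseteq M$ is contained in one of density at most $|X|+\aleph_0$.

If $\operatorname{dens}(A)<\kappa$, take a reflecting $N\supseteq A$ of density $<\kappa$. Every $m\in M$ satisfies $m\downarrow_NA$, hence $m\downarrow_Nm$, hence $m\in N$. So $\operatorname{dens}(M)<\kappa$. This completes the proof of Theorem B. ∎

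## 6. Proof of Theorem C

By §3, a prime model is block-constructible. By Lemma 3.1, the sets $B_X$ with $X$ countable and closed witness persistent atomicity. By Lemma 5.1(c) and Theorem B, the model has no uncountable $A$-indiscernible set.

Conversely, suppose $M$ has no such set. By Theorem B, it is $\aleph_1$-tight over $A$. If $A$ is separable, then so is $M$. Atomicity then makes a countable dense subset of $M$ a single block, so $M$ is prime.

For general $A$, let $(B_i)$ witness persistent atomicity. Call $N\preceq M$ **full** if it is reflecting, has the form $\overline{B_X}$, and satisfies $N\downarrow_{A\cap N}A$. Fullness is preserved by closures of unions of chains. By closing off, every $Y\subseteq M$ lies in a full model of density at most $|Y|+\aleph_0$.

**Lemma 6.1.** If $N$ is full, then $M$ is atomic over $AN$.

*Proof.* Fix a finite $a$ in $M$ and $\varepsilon>0$. By (L2), there are a finite union $B\subseteq N$ of sets $B_i$ and a tuple $a'$ with $d(a,a')<\varepsilon$ and $a'\downarrow_{AB}N$. By persistence, $\operatorname{tp}(a/AB)$ is atomic. Let $Z$ be the set of its extensions to $AN$, and let $Z_0$ be the set of nonforking ones.

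*Every member of $Z$ is within $2\varepsilon$ of $Z_0$.* Let $c\equiv_{AB}a$, and choose $c'$ with $cc'\equiv_{AB}aa'$. Choose $N'$ with
$$a'N'\equiv_{AB}c'N\qquad\text{and}\qquad N'\downarrow_{ABa'}N .$$
Then $N'\downarrow_{AB}N$. Put $C=(A\cap N)\cup B$. Since $N'\equiv_{AB}N$, we have $N'\downarrow_CA$, and therefore $N'\downarrow_CAN$. As $N$ is reflecting, $N'\downarrow_CM$. In particular, $a\downarrow_{AB}N'$.

An automorphism over $AB$ taking $a'N'$ to $c'N$ therefore takes $a$ to a realization of a member of $Z_0$. That realization is within $2\varepsilon$ of $c$.

*The set $Z_0$ is totally bounded.* The global nonforking extensions of $\operatorname{tp}(a/AB)$ form a compact orbit. Some point of this orbit, and hence every point, has a relative neighbourhood of diameter less than any prescribed bound. Compactness gives a finite cover by such neighbourhoods.

Thus finitely many closed $3\varepsilon$-balls cover $Z$. Remove those not containing $t=\operatorname{tp}(a/AN)$. We obtain a neighbourhood $U$ of $t$ such that $U\cap Z$ lies within $6\varepsilon$ of $t$.

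Now let $t_j\to t$ topologically. Since $\operatorname{tp}(a/AB)$ is atomic, there are $t_j'\in Z$ with $d(t_j,t_j')\to0$. Eventually $t'_j\in U$, so $\limsup d(t_j,t)\le6\varepsilon$. As $\varepsilon$ was arbitrary, $t$ is atomic. ∎

It follows that $M$ is again persistently atomic and $\aleph_1$-tight over $AN$.

We show by induction on $|Y|$, simultaneously for all bases $A$ satisfying these two hypotheses, that every $Y\subseteq M$ is the union of a block construction over $A$. A countable $Y$ is a single block.

Suppose $|Y|=\lambda>\aleph_0$. By closing off with (L1), choose continuous chains of full models $N_\alpha$ and sets $Y_\alpha\subseteq Y\cap N_\alpha$, for $\alpha<\lambda$, such that
$$\operatorname{dens}(N_\alpha),\,|Y_\alpha|\le|\alpha|+\aleph_0,\qquad \bigcup_\alpha Y_\alpha=Y,\qquad N_\alpha\downarrow_{AY_\alpha}Y .$$
By induction, $Y_{\alpha+1}$ has a block construction over $AN_\alpha$. By the displayed independence and (A4), the same sequence is a block construction over $AY_\alpha$. Concatenate these constructions, starting with the block $Y_0$.

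Taking $Y=M$ shows that $M$ is prime over $A$. ∎

## 7. Proof of Theorem D

Let $E$ be an infinite set. Give $\Omega=E\times\mathbb R$ Lebesgue measure on each fibre $\Omega_e=\{e\}\times\mathbb R$. A **weight** is a measurable $\nu:\Omega\to[0,\infty)$ with infinite integral on every fibre.

The structure $M_\nu$ has the discrete sort $E$ and the sort
$$Y_\nu=\{f\ge0:\|f-\nu\|_1<\infty\},\qquad d(f,g)=\min(1,\|f-g\|_1).$$
A **term** is a function $t(x_0,\dots,x_n)$ built from rational linear operations, $\max$ and $\min$, such that $t(1,\dots,1)=0$. Put $\Delta(\bar f)=\sum_k\|f_k-f_0\|_1$. For every term we include the bounded Lipschitz predicates
$$P_t(\bar f)=\exp\Big(-\Delta(\bar f)-\int_\Omega|t(\bar f)|\Big),\qquad Q_t(e,\bar f)=\exp\Big(-\Delta(\bar f)-\int_{\Omega_e}|t(\bar f)|\Big).$$
The language is countable. Terms are positively homogeneous, so we have:

**(I)** If $\nu>0$, then $M_\nu\cong M_1$ over $E$, by a map sending $\nu$ to $1$.

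The map divides by $\nu$ and then applies a measure isomorphism $(\Omega_e,\nu\,dx)\cong(\mathbb R,dx)$ on each fibre.

For countable $E$, every $Y_\nu$ contains a positive weight, so all the $M_\nu$ are isomorphic over $E$. Let $T$ be their theory.

### The theory is ω-stable

Take $E$ countable. Let $M^*$ be the ultrapower of $M_1$ by a nonprincipal ultrafilter on ω. It is $\aleph_1$-saturated. It suffices to show that the types realized in $M^*$ over each countable subset form a separable space.

Divide $Y^*$ into **components**, according to whether the ultralimit of $\|f-g\|_1$ is finite. The predicates $P_t$ and $Q_t$ vanish on tuples meeting two components. Applying (I) coordinatewise shows that every component is isomorphic over $E^*$ to the component of $1$.

Let $L$ be the Banach lattice ultrapower of $L^1(\Omega)$. Equip it with the band projections $\pi_e$, for $e\in E^*$, and with the ultrapower of $\tau(h)=\min(|h|,1)$. The component of $1$ is $\{1+h:h\in L,\ \tau(h^-)=h^-\}$.

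Its predicates are determined by $(L,\tau,(\pi_e))$. Indeed, by piecewise linearity there is a constant $C$ such that $t(x+h_0,\dots,x+h_n)$ is independent of $x$ for $x\ge C\sum|h_k|$. So in $t(1+\bar h)$ we can replace $1$ by $\tau(C\sum|h_k|)$.

By Kakutani's theorem, $L$ is an $L^1$ space. We have $\tau(g)=g\wedge\tau(h)$ for $0\le g\le h$, so $\tau$ is truncation by a $[0,\infty]$-valued function. Split according to whether this function is zero, finite and positive, or infinite. Then $L$ is the $\ell^1$-sum of bands $L_{e,j}$, with $e\in E^*\cup\{*\}$ and $j\in\{0,1,\infty\}$. Here $*$ indexes the complement of the ranges of all the $\pi_e$. After a change of density, $\tau(h)=\min(|h|,j)$ on $L_{e,j}$.

Each $L_{e,j}$ contains $2^{\aleph_0}$ disjoint nonzero elements. In coordinate $n$, use norm-one multiples of indicators, of height $n$, $1$ or $1/n$ according as $j=0,1,\infty$. Support them in $\Omega_{e_n}$, or spread them evenly over $n$ fibres when $e=*$. Then take disjoint translates indexed by a family of $2^{\aleph_0}$ eventually different functions $\omega\to\omega$.

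Using independent halves of a function in place of disjoint translates shows that every nonzero band has density $2^{\aleph_0}=|L|$. By Maharam's theorem [Ma],
$$L_{e,j}\cong L^1(\Gamma\times[0,1]^\Gamma),\qquad|\Gamma|=2^{\aleph_0},$$
with counting measure on $\Gamma$ and $\tau(h)=\min(|h|,j)$.

Fix these identifications. Permutations of the components, of $E^*$ and of $\Gamma$ now induce automorphisms of $M^*$. Each element involves only countably many indices of these three kinds.

Given a countable $B$, reserve countably many further indices of each kind. A permutation fixing $B$ moves any finite tuple into the separable set of elements that use only the indices of $B$ and the reserved ones. Thus $T$ is ω-stable.

### Atomicity

From now on, let $|E|=\aleph_1$ and $A=E$. For a countable infinite $E_0\subseteq E$, let $M_\nu|E_0$ consist of $E_0$ and the functions equal to $\nu$ outside $E_0\times\mathbb R$. By Löwenheim–Skolem, this substructure is elementary for a closed unbounded family of sets $E_0$. Hence $M_\nu\models T$, and the identity on $E$ is elementary between $M_\nu$ and $M_1$.

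*Every type over $E$ realized in $M_\nu$ is realized in $M_1$.* A tuple $\bar f$ equals $\nu$ outside a countable set $E_1$ of fibres. On those fibres, apply (I) to a positive integrable perturbation of $\nu$. Extend the image of $\bar f$ by $1$, obtaining a tuple $\bar f'$ in $M_1$.

Let $E_0\supseteq E_1$ be countable, with both substructures elementary. Perturb $\nu$ arbitrarily little on the remaining fibres of $E_0$. This gives isomorphisms $M_\nu|E_0\to M_1|E_0$ sending $\bar f$ arbitrarily close to $\bar f'$. Hence $\bar f\equiv_E\bar f'$.

*The model $M_1$ is atomic over $E$.* By (A1), it suffices to consider tuples $\bar f=(1,f_1,\dots,f_n)$ where the $f_k-1$ are integrable simple functions supported on finitely many fibres.

Suppose $\operatorname{tp}(\bar g_i/E)\to\operatorname{tp}(\bar f/E)$, with the $\bar g_i$ in $M_1$. By an arbitrarily small perturbation and (I), we may assume that their first coordinates are $1$.

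Suppose $\bar f$ takes a value $z\ne(1,\dots,1)$ on a subset of $\Omega_e$ of measure $m$. Apply $Q_t$ to piecewise linear bump functions around $z$. For every sufficiently small neighbourhood of $z$, the subset of $\Omega_e$ on which $\bar g_i$ lies in that neighbourhood has measure tending to $m$. Also $\Delta(\bar g_i)\to\Delta(\bar f)$. So these finitely many subsets account for all but an arbitrarily small part of $\Delta(\bar g_i)$.

Round the values and adjust the measures. This shows that $\bar g_i$ is at distance tending to $0$ from a tuple with the same distribution as $\bar f$ on every fibre. Such a tuple is conjugate to $\bar f$ over $E$, so the types converge metrically.

Types realized in $M_1$ are topologically dense, and closed balls are closed. Hence $\operatorname{tp}(\bar f/E)$ is atomic. It follows that every $M_\nu$ is atomic over $E$.

### Indiscernibles

Let $(f_\alpha)$ be an $E$-indiscernible set in $Y_\nu$. The countable set of fibres on which $f_\alpha$ and $f_\beta$ differ is the same for all $\alpha\ne\beta$. So the $f_\alpha$ lie in a separable set. Their pairwise distances are equal and positive, so there are only countably many of them. The sort $E$ consists of parameters, so it contains no infinite indiscernible set.

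### Failure of primeness

Let $\nu$ be the indicator of $E\times[0,\infty)$. For $e\in E$, put $g_e=\nu+1_{\{e\}\times[-1,0]}$. Then
$$\int_{\Omega_e}|g_e-\nu|=1,\qquad\int_\Omega\min(\nu,|g_e-\nu|)=0 .$$
An elementary embedding $M_\nu\to M_1$ over $E$ would preserve both identities. The image of $\nu$ would then vanish on a set of positive measure in every fibre. But every member of $Y_1$ equals $1$ almost everywhere on all but countably many fibres.

So $M_\nu$ is not prime over $E$. ∎

## References

[B1] I. Ben Yaacov, *Uncountable dense categoricity in cats*, J. Symbolic Logic 70 (2005), 829–860.

[B2] I. Ben Yaacov, *On supersimplicity and lovely pairs of cats*, J. Symbolic Logic 71 (2006), 763–776.

[B3] I. Ben Yaacov, *Topometric spaces and perturbations of metric structures*, arXiv:0802.4458.

[BBHU] I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, *Model theory for metric structures*, in LMS Lecture Note Series 350, 2008.

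[BU1] I. Ben Yaacov and A. Usvyatsov, *On d-finiteness in continuous structures*, Fund. Math. 194 (2007).

[BU2] I. Ben Yaacov and A. Usvyatsov, *Continuous first order logic and local stability*, Trans. Amer. Math. Soc. 362 (2010).

[H1] J. E. Hanson, *Uniqueness of constructible models in continuous logic*, arXiv:2501.02679.

[H2] J. E. Hanson, *Strongly minimal sets and categoricity in continuous logic*, arXiv:2011.00610.

[Ma] D. Maharam, *On homogeneous measure algebras*, Proc. Nat. Acad. Sci. USA 28 (1942).

[Mo] M. Morley, *Categoricity in power*, Trans. Amer. Math. Soc. 114 (1965), 514–538.

[O] D. Ornstein, *Ergodic Theory, Randomness, and Dynamical Systems*, Yale University Press, 1974.

[S1] S. Shelah, *Uniqueness and characterization of prime models over sets for totally transcendental first-order theories*, J. Symbolic Logic 37 (1972).

[S2] S. Shelah, *On uniqueness of prime models*, J. Symbolic Logic 44 (1979).

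[S3] S. Shelah, *Classification Theory*, 2nd ed., North-Holland, 1990.

[SU] S. Shelah and A. Usvyatsov, *Model theoretic stability and categoricity for complete metric spaces*, arXiv:math/0612350.

[TZ] K. Tent and M. Ziegler, *A Course in Model Theory*, Cambridge University Press, 2012.
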